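# Well-posedness for the FENE dumbbell model in Besov spaces down to the critical index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for the finitely extensible nonlinear elastic (FENE) dumbbell model in $\mathbb R^d$, $d\ge2$, for every spring constant $k>0$. We prove local existence and uniqueness for initial velocities in $B^s_{p,r}$ with $s>\frac dp-1$, which is the whole subcritical range of the Navier–Stokes equations. The initial distribution may be a measure in the configuration variable. At the critical index we obtain existence. For small perturbations of equilibrium the subcritical solution is global. This lowers by two derivatives the condition $s>\frac dp+1$ of Luo and Yin. The main tool is a Lipschitz estimate, in $L^1$ in time, for the stress as a function of the velocity gradient along a trajectory.

**Contents.** 1. Introduction. 2. Notations and main results. 3. Preliminaries. 4. Linear problem and a priori estimates. 5. Local well-posedness. 6. Global existence for small data.

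## 1. Introduction

We consider the FENE dumbbell model [2]
$$
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\operatorname{div}\tau,\qquad \operatorname{div}u=0,\\
\partial_t\psi+u\cdot\nabla\psi=\operatorname{div}_R(-\nabla u\,R\,\psi+\nabla_R\psi+\nabla\mathcal U\,\psi),\\
\tau=\int_BR\otimes\nabla\mathcal U\,\psi\,dR,\qquad (u,\psi)|_{t=0}=(u_0,\psi_0),
\end{cases}\tag{1.1}
$$
with zero flux through $\partial B$. The unknowns are the velocity $u(t,x)$, the pressure $P$, and the distribution $\psi(t,x,R)$ of the polymer elongation. Here $x\in\mathbb R^d$, $R$ lies in the unit ball $B\subset\mathbb R^d$, $\nu>0$, $(\nabla u)_{ij}=\partial_ju_i$, and
$$\mathcal U=-k\log\rho,\qquad \rho=1-|R|^2,\qquad k>0 .$$
The equilibrium is $u=0$, $\psi_\infty=\rho^k/\int_B\rho^k\,dR$. For a matrix $\kappa$ put
$$\mathcal G_\kappa\varphi=\Delta_R\varphi+(\kappa R-2kR/\rho)\cdot\nabla_R\varphi .\tag{1.2}$$
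We write $\langle g,\varphi\rangle=\int_{\bar B}\varphi\,dg$, and $\mathbb P$ for the Leray projector.

**Definition 1.1.** Let $\psi(t,x)$ be a bounded measurable family of signed measures on $\bar B$. Assume that $|u|^2$, $|\nabla u|$ and $\langle|\psi|,\rho^{-1}\rangle$ are integrable on $(0,T)\times B(x,1)$, uniformly in $x$. We call $(u,\psi)$ a *solution* on $[0,T]$ if
$$u(t)=e^{\nu t\Delta}u_0+\int_0^te^{\nu(t-t')\Delta}\mathbb P\operatorname{div}(\tau-u\otimes u)\,dt'\tag{1.3}$$
and, for all $\phi\in C_c^\infty([0,T)\times\mathbb R^d\times\bar B)$,
$$\int_0^T\!\!\int\langle\psi,\partial_t\phi+u\cdot\nabla_x\phi+\mathcal G_{\nabla u}\phi\rangle\,dx\,dt+\int\langle\psi_0,\phi(0)\rangle\,dx=0.\tag{1.4}$$
A solution is *regular* if, for some $\gamma,\theta\in(0,1)$,
$$\sup_{0<t\le T}\big(t^{1/2-\gamma}\|u(t)\|_{L^\infty}+t^{1-\gamma}\|\nabla u(t)\|_{C^\theta}\big)<\infty.\tag{1.5}$$

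Local solutions for smooth data go back to Renardy [18], Jourdain, Lelièvre and Le Bris [9], and Zhang and Zhang [19], under restrictions on the potential. Masmoudi [16] treated every $k>0$ in $H^s$, $s>\frac d2+1$, and obtained global solutions near equilibrium. Luo and Yin [14] extended the local theory to $(u_0,\psi_0)\in B^s_{p,r}\times B^s_{p,r}(\mathcal L^p)$ with $s>\frac dp+1$, $2\le p<\infty$ and $r\ge p$. Luo, Luo and Yin [15] allowed $\psi_0\in B^{s-1}_{p,r}(\mathcal L^p)$ when $k(p-1)>1$ and $s>1+\max(\frac12,\frac dp)$. The solutions in [14, 15, 16] satisfy (1.5).

The lowest regularity for which we know of a uniqueness theorem is due to Kreml and Pokorný [10], with data in $W^{1,p}$, $p>d$, and to Busuioc, Ciuperca, Iftimie and Palade [4], with small data in $H^s$, $1<s<\frac32$, in plane domains. In all these results $u_0$ is Hölder continuous. Masmoudi [17] constructed global weak solutions of finite free energy, without a uniqueness statement. For the Oldroyd-B model, whose stress equation has no singular potential, critical Besov spaces were reached by Chemin and Masmoudi [5].

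In this paper $u_0$ may have negative regularity. The obstacle is the drag term. The energy estimate in $R$ used in [14, 15, 16] requires $\int|\nabla u|^2dt<\infty$ along trajectories, whereas our data only give $\int|\nabla u|\,dt<\infty$. A strain of this size can press the dumbbells against $\partial B$, and the stress is then of the same order as $\nabla u$.

We replace the energy estimate by a gradient bound for the dual Fokker–Planck equation with a singular source. It shows that $\nabla u\mapsto\tau$ is Lipschitz in $L^1_t$ along each trajectory, with a constant controlled by the mass near $\partial B$. We then estimate the Stokes operator in spaces where the time integral is taken first, along trajectories.

Several tools are borrowed. The gradient bound uses Bernstein's method, with an auxiliary function adapted to $\mathcal U$. Conjugating the Stokes operator by the flow is the Lagrangian–Eulerian method of Constantin [6] and Constantin and La [7]. The proof of Lemma 4.5 follows Lemarié's argument for singular integrals on Besov spaces [12]. The approximation by a time delay is Tonelli's classical device.

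Section 2 states the results and Section 3 collects standard facts. Section 4 contains the estimates for the two linear problems. The local theorems are proved in Section 5 and the global one in Section 6.

## 2. Notations and main results

The blocks $\Delta_\ell,\dot\Delta_\ell$ and the spaces $B^s_{p,r},\dot B^s_{p,r}$ are those of [1]. For a Banach space $Y$ we write $L^p(Y)=L^p(\mathbb R^d;Y)$ and $\delta_hF=F(\cdot+h)-F$. For $0<\sigma<1$ put
$$[F]_{\sigma,p,r;Y}=\Big\||h|^{-\sigma}\|\delta_hF\|_{L^p(Y)}\Big\|_{L^r(dh/|h|^d)}.\tag{2.1}$$
The norm of $B^\sigma_{p,r}(Y)$ is equivalent to $\|F\|_{L^p(Y)}+[F]_{\sigma,p,r;Y}$, and $C^\sigma(Y)=B^\sigma_{\infty,\infty}(Y)$. We put $L^q_T=L^q(0,T)$. When $\sigma,p,r,T$ are understood, $[F]_q$ means $[F]_{\sigma,p,r;L^q_T}$.

Let $\mathcal M$ be the space of finite signed measures on $\bar B$, with total variation norm $\|g\|$. Let $\mathcal M_*$ be its completion for
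$$\|g\|_*=\sup\{\langle g,\varphi\rangle:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}.$$
On bounded subsets of $\mathcal M$ this norm induces the weak-$*$ topology. As in [14], $\|g\|_{\mathcal L^q}^q=\int_B|g/\psi_\infty|^q\psi_\infty\,dR$. Throughout, $\operatorname{div}u_0=0$. Constants may depend on $d,k,\nu$ and the indices.

**Theorem 2.1.** *Let $d<p\le\infty$, $1\le r\le\infty$, $\frac dp-1<s<0$ and $0<\beta\le1$. Assume that*
$$\|u_0\|_{B^s_{p,r}}+[\psi_0]_{s+1,p,r;\mathcal M_*}+\sup_x\langle|\psi_0(x)|,\rho^{-\beta}\rangle\le M.\tag{2.2}$$
*Then (1.1) has a unique regular solution on $[0,T]$, where $T>0$ depends on the data only through $M$ and $\beta$. If $r<\infty$, then $u\in C([0,T];B^s_{p,r})$. If $r=\infty$, then $u$ is bounded and weak-$*$ continuous in this space. Moreover $\psi$ is continuous from $[0,T]\times\mathbb R^d$ to $\mathcal M_*$, and for some $\gamma>0$*
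$$[\psi(t)]_{s+1,p,r;\mathcal M_*}\le C_M,\qquad \sup_x\langle|\psi(t,x)|,\rho^{-1}\rangle\le C_Mt^{\gamma-1}.$$
*The solution depends Hölder continuously on the data, in the sense of Proposition 5.1.*

**Corollary 2.2.** *Let $1\le p,r\le\infty$, $s>\frac dp-1$ and $1<q<\infty$. If $u_0\in B^s_{p,r}$, and $\psi_0$ or $\psi_0-\psi_\infty$ belongs to $B^{s+1}_{p,r}(\mathcal L^q)$, then (1.1) has a unique regular local solution.*

Indeed, for small $\alpha>0$ these data embed in $B^{\alpha-1}_{\infty,\infty}\times C^\alpha(\mathcal L^q)$. Hölder's inequality gives $\langle|g|,\rho^{-\beta}\rangle\le C\|g\|_{\mathcal L^q}$ for $\beta<1-\frac1q$. So Theorem 2.1 applies with $p=r=\infty$.

**Theorem 2.3.** *Let $d<p<\infty$ and $u_0\in B^{d/p-1}_{p,1}$. Assume that $\psi_0-\bar g\in B^{d/p}_{p,1}(L^1(B))$ for some $\bar g\in L^1(B)$ independent of $x$. Then (1.1) has a solution on some interval $[0,T]$, with $u\in C([0,T];B^{d/p-1}_{p,1})$. The velocity has a bi-Lipschitz measure-preserving flow $X$, and $\nabla u\circ X\in B^{d/p}_{p,1}(L^1_T)$.*

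**Theorem 2.4.** *In Theorem 2.1 assume also that $p<\infty$ and that each $\psi_0(x)$ is a probability measure. There is $c_0>0$, depending on the data only through $M$ and $\beta$, such that if*
$$\epsilon_0:=\|u_0\|_{\dot B^{d/p-1}_{p,1}}+\|u_0\|_{B^s_{p,r}}+\|\psi_0-\psi_\infty\|_{B^{s+1}_{p,r}(\mathcal M_*)}\le c_0,\tag{2.3}$$
*then the regular solution is global and, for all $t\ge0$,*
$$\|u(t)\|_{B^s_{p,r}}+[\psi(t)]_{s+1,p,r;\mathcal M_*}+\sup_x\|\psi(t,x)-\psi_\infty\|_*\le C\epsilon_0.\tag{2.4}$$

**Remark 2.5.** Corollary 2.2 covers all the data of [14, Theorem 2.1] and [15], as well as $W^{1,p}$ data on $\mathbb R^d$. It also covers $H^s\times H^{s+1}(\mathcal L^2)$ for $s>\frac d2-1$. For $d\ge3$, Theorem 2.4 applies to small perturbations of equilibrium in this last space. The choice $\psi_0=0$ gives the Navier–Stokes equations, for which $\frac dp-1$ is the scaling index and norm inflation occurs in $\dot B^{-1}_{\infty,\infty}(\mathbb R^3)$ [3].

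**Remark 2.6.** We do not prove uniqueness in Theorem 2.3. In Corollary 2.2 we assert persistence only of the norms in Theorem 2.1. The smallness condition (2.3) involves a homogeneous norm, which does not appear in [14, Theorem 2.3].

## 3. Preliminaries

The following facts are proved in [1, Chapter 2] for scalar functions, or follow directly from (2.1). The proofs apply to any Banach space $Y$.

**Lemma 3.1.** *Let $0<\sigma<1$.*

1. *If $p<\infty$ and $F\in L^p(Y)$, then $[F]_{\sigma,p,r;Y}\simeq\|(2^{\ell\sigma}\|\dot\Delta_\ell F\|_{L^p(Y)})\|_{\ell^r(\mathbb Z)}$.*
2. *If $\alpha=\sigma-\frac dp>0$, then $[F]_{\alpha,\infty,\infty;Y}\le C[F]_{\sigma,p,r;Y}$.*
3. *If $d<p<\infty$ and $F\in B^{d/p}_{p,1}(Y)$, then $F$ is continuous, vanishes at infinity, and $\|F\|_{L^\infty(Y)}\le C[F]_{d/p,p,1;Y}$.*
4. *Composition with a measure-preserving bi-Lipschitz map changes (2.1) by a factor that depends only on the Lipschitz constants.*

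Let $K(t,z)$ be the kernel of $e^{\nu t\Delta}\mathbb P\operatorname{div}$. The standard Oseen kernel estimates (see [13, Chapter 11]) give
$$|\nabla^jK|\le C(\sqrt t+|z|)^{-d-1-j},\qquad|\Delta_\ell K|\le C(2^{-\ell}+\sqrt t+|z|)^{-d-1}.\tag{3.1}$$
All these kernels have integral zero in $z$. Consequently, for $t\le1$ and $0<\theta<\frac12$,
$$\|K(t)*f\|_{L^\infty}\le Ct^{-1/2}\|f\|_{L^\infty},\qquad\|\nabla K(t)*f\|_{C^\theta}\le Ct^{\theta/2-1}\|f\|_{C^{2\theta}}.\tag{3.2}$$

Let $V$ be the closure of $C^\infty(\bar B)$ in $H^1(B;\psi_\infty dR)$. Multiplying the identity $\operatorname{div}(R\psi_\infty)=(d+2k-2k/\rho)\psi_\infty$ by $|\zeta|$ and integrating gives a simple case of the Hardy inequalities of [16]:
$$\int_B|\zeta|\rho^{-1}\psi_\infty\,dR\le C\|\zeta\|_V.\tag{3.3}$$

## 4. Linear problem and a priori estimates

### 4.1. The linear equation in $R$

Let $\kappa\in L^1_T$ be matrix-valued and let $g\in\mathcal M$. A *solution with data $(\kappa,g)$* is a weak-$*$ continuous map $\psi:[0,T]\to\mathcal M$ such that $\int_0^T\langle|\psi|,\rho^{-1}\rangle dt<\infty$ and
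$$\langle\psi(t),\varphi\rangle=\langle g,\varphi\rangle+\int_0^t\langle\psi,\mathcal G_\kappa\varphi\rangle\,dt'\qquad\text{for all }\varphi\in C^2(\bar B).\tag{4.1}$$
By approximation, time-dependent test functions are allowed as well.

We first study a regularized dual problem. For $0<\eta\le1$, extend $\kappa$ by zero, and let $\kappa^\eta(t)$ be a smooth average of $\kappa$ over $[t,t+\eta]$. Put
$$\varrho=\rho+\eta,\qquad b=\kappa^\eta R-2kR/\varrho,\qquad\mathcal P=-\partial_t-\Delta-b\cdot\nabla .$$
For smooth $f$ and $\varphi$ with $\partial_n\varphi=0$, the problem
$$\mathcal P\phi=f,\qquad\partial_n\phi|_{\partial B}=0,\qquad\phi(T)=\varphi\tag{4.2}$$
has a solution in $C^{1,2}([0,T]\times\bar B)$, which is smooth for $t<T$ [11, Chapter IV]. We assume that
$$|\nabla\varphi|\le1,\qquad|f|\le\frac{2k}\varrho,\qquad\nabla f=\frac{4k}{\varrho^2}f_1R+\frac{2k}\varrho f_2\quad\text{with }|f_1|,|f_2|\le1.\tag{4.3}$$
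The main example is $f_m=2k\,R\cdot m(t)R/\varrho$, where $m$ is a smooth matrix with $|m|\le\frac12$.

For $0<\lambda\le1$ let $\chi_\lambda=\lambda/(\lambda+\rho)$. Considering the cases $\rho\le\lambda/2$ and $\rho>\lambda/2$ separately, we find
$$\Delta\chi_\lambda+b\cdot\nabla\chi_\lambda\le C\lambda^{-2}(1+|\kappa^\eta|)-\frac k{2\lambda\varrho}.\tag{4.4}$$
This also holds for $\eta=0$, with $\kappa^0=\kappa$.

**Lemma 4.1.** *Assume (4.3) and $T+\|\kappa\|_{L^1_T}\le\lambda^3\le1$. The following hold uniformly in $\eta$.*

1. *$|\nabla\phi|\le C$ and $|\phi|\le\|\varphi\|_{L^\infty}+C\lambda$.*
2. *If $\varphi=0$, then $|\nabla\phi|\le C\chi_\lambda$.*
3. *If $\varphi=0$, $0<h\le1$ and $|\kappa^\eta|\le1/h$ on $[t,T]$, then $|\nabla^2\phi(t)|\le C/h$ on $\{\rho\ge h/2\}$.*

*Proof.* We write $\kappa$ for $\kappa^\eta$. By (4.4), the function $4\lambda\chi_\lambda+C\lambda^{-1}\int_t^T(1+|\kappa|)$ is a supersolution for the source $2k/\varrho$. This gives the bound on $\phi$.

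Put $w=\nabla\phi$, $H=\nabla^2\phi$ and $Z=R\cdot w$. Then
$$\mathcal Pw=\kappa^{T}w-\frac{2k}\varrho(w-f_2)-\frac{4k}{\varrho^2}(Z-f_1)R,\qquad\mathcal PZ=R\cdot\mathcal Pw-b\cdot w-2\operatorname{tr}H.\tag{4.5}$$
On $\partial B$ we have $Z=0$. Differentiating this along the tangent vector $w$ gives $\partial_n|w|^2=-2|w|^2$.

Choose a smooth even function $\Theta$ with $\Theta(Z)=Z^2$ for $|Z|\le1$, $0\le\Theta''\le2$, and $\Theta''=0$ for $|Z|\ge2$. Then $|\Theta'|\le\min(4,2|Z|)$. Let $c=(1+\eta)^{-1}$, so that $1-c|R|^2=c\varrho$, and set
$$Q=|w|^2-c\,\Theta(Z).$$
We have $|w|^2-4|w|\le Q\le|w|^2$, $\partial_nQ\le0$ on $\partial B$, and
$$\mathcal PQ=(2w-c\Theta'R)\cdot\mathcal Pw+c\Theta'\,b\cdot w+J,$$
$$J=2c\Theta'\operatorname{tr}H+c\Theta''|w+HR|^2-2|H|^2 .$$

The term of order $\varrho^{-2}$ is
$$-4k\varrho^{-2}(Z-f_1)\big(2Z-c\Theta'(Z)|R|^2\big).$$
If $|Z|\ge1$, it is nonpositive. If $|Z|\le1$, the last factor equals $2c\varrho Z$, so the term is at most $16k/\varrho$.

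Next we bound $J$. If $|Z|\ge2$, then $J\le C$. Suppose that $|Z|\le2$. Write $R=|R|n$ with $|n|=1$, and $Hn=H_{nn}n+H'$ with $H'\perp n$. Since $H$ is symmetric, $|H|^2\ge H_{nn}^2+2|H'|^2$. Hence
$$|HR|^2\le|R|^2(|H|^2-|H'|^2),$$
$$4|w\cdot HR|=4\big|ZH_{nn}+|R|\,w\cdot H'\big|\le8|H|+2|R|^2|H'|^2+2|w|^2 .$$
It follows that $J\le C|H|-2c\varrho|H|^2+4|w|^2\le C/\varrho+4|w|^2$.

Adding the remaining terms, we obtain
$$\mathcal PQ\le-\frac{4k}\varrho|w|^2+\frac C\varrho(1+|w|)+C(1+|\kappa|)(1+|w|^2).$$
Thus there is $K_0\ge8$ such that $\mathcal PQ\le C(1+|\kappa|)Q$ wherever $Q\ge K_0^2$. Since $Q(T)\le1$, the maximum principle gives $Q\le K_0^2\exp\big(C\int_0^T(1+|\kappa|)\big)$. This proves (1).

Now let $\varphi=0$. By (1) and (4.5),
$$\mathcal P(\varrho^2|w|^2)\le C(1+|\kappa|)+C\varrho|H|-2\varrho^2|H|^2\le C(1+|\kappa|).$$
Also $\partial_n(\varrho^2|w|^2)\le0$. Hence $\varrho^2|w|^2\le C\lambda^3$, and (2) follows from $\min(1,\lambda/\rho)\le2\chi_\lambda$.

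For (3), extend $w$ by zero after time $T$. If $\rho(R)\ge h/2$, then on $[t,t+h^2]\times B(R,h/8)$ we have $|w|\le C$, $|b|\le C/h$ and $|\mathcal Pw|\le C/h^2$. After rescaling, the interior $W^{2,1}_q$ estimate [11, Chapter IV] with large $q$ gives $|\nabla w(t,R)|\le C/h$. ∎

**Proposition 4.2.** *For every $(\kappa,g)$ there is a unique solution $\psi[\kappa,g]$. It is linear in $g$, preserves positivity and mass, and satisfies $\|\psi(t)\|\le\|g\|$. Let $\tau[\kappa,g]$ be its stress. If $T+\|\kappa\|_{L^1_T}$ and $T+\|\kappa'\|_{L^1_T}$ are at most $\lambda^3\le1$, then*
$$\sup_t\|\psi[\kappa,g]-\psi[\kappa',g']\|_*\le C\|g-g'\|_*+C\|g'\|\,\|\kappa-\kappa'\|_{L^1_T},\tag{4.6}$$
$$\sup_t\langle|\psi[\kappa,g]|,\chi_\lambda\rangle\le C\langle|g|,\chi_\lambda\rangle,\tag{4.7}$$
$$\|\tau[\kappa,g]\|_{L^1_T}\le C\min(\|g\|_*,\lambda\|g\|),\tag{4.8}$$
$$\|\tau[\kappa,g]-\tau[\kappa',g]\|_{L^1_T}\le C\langle|g|,\chi_\lambda\rangle\,\|\kappa-\kappa'\|_{L^1_T}.\tag{4.9}$$

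*Proof.* For existence and uniqueness we may split the time interval, so we assume the smallness condition throughout.

*Duality.* Let $\psi'$ be a solution with data $(\kappa',g')$, and let $\phi$ solve (4.2), with the drift built from $\kappa$. Testing with $\phi$ gives, as $\eta\to0$,
$$\langle\psi'(T),\varphi\rangle+\int_0^T\!\langle\psi',f\rangle dt=\langle g',\phi(0)\rangle+\int_0^T\!(\kappa'-\kappa):\langle\psi',\nabla\phi\otimes R\rangle dt+o(1).\tag{4.10}$$
Indeed, by Lemma 4.1 the error is at most $C\int_0^T\langle|\psi'|,|\kappa-\kappa^\eta|+\rho^{-1}-\varrho^{-1}\rangle dt$, which tends to zero by dominated convergence.

Every Lipschitz function is a uniform limit of smooth functions with $\partial_n\varphi=0$ and the same bounds. Take $f=0$ and replace $T$ by any $t$. Then (4.10) gives $\|\psi(t)\|\le\|g\|$, positivity, uniqueness and (4.6). Mass conservation is (4.1) with $\varphi=1$. Taking $\varphi=0$ instead, we get for any two solutions
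$$\limsup_{\eta\to0}\Big|\int_0^T\langle\psi-\psi',f\rangle dt\Big|\le C\|g-g'\|_*+C\|g'\|\,\|\kappa-\kappa'\|_{L^1_T}.\tag{4.11}$$

*Existence.* Suppose that $\kappa$ is bounded and $g/\psi_\infty$ is smooth. Lions' theorem for the form $\int(\nabla\zeta-\kappa R\zeta)\cdot\nabla\varphi\,\psi_\infty dR$ on $V$ yields $\zeta\in L^2(0,T;V)\cap C([0,T];L^2(\psi_\infty dR))$. By (3.3) and an integration by parts, $\psi_\infty\zeta$ satisfies (4.1).

In general we may assume $g\ge0$. Choose such data $(\kappa_n,g_n)$ converging to $(\kappa,g)$ in $L^1_T\times\mathcal M_*$, with $g_n\ge0$ and $\|\kappa_n\|_{L^1_T}\le\|\kappa\|_{L^1_T}$. By (4.6), $\psi_n$ converges in $C([0,T];\mathcal M_*)$.

Let $0\le\zeta_0\le1$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A fixed multiple of $\zeta_0(\varrho/h)/\varrho$ satisfies (4.3) for all $h>0$. By (4.11), the numbers
$$I_n(h)=\int_0^T\langle\psi_n,\zeta_0(\rho/h)/\rho\rangle dt$$
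form a Cauchy sequence, uniformly in $h$. Each $I_n(h)$ tends to zero with $h$, so $\sup_nI_n(h)\to0$ as $h\to0$. We can therefore pass to the limit in (4.1).

*The remaining estimates.* We have $|\psi[\kappa,g]|\le\psi[\kappa,|g|]$. Testing the latter with $\chi_\lambda$ and using (4.4) bounds the left side of (4.7) by $\langle|g|,\chi_\lambda\rangle+C\lambda\|g\|$. Since $\chi_\lambda\ge\lambda/2$, (4.7) follows.

Finally take $\varphi=0$ and $f=f_m$ in (4.10). Its left side tends to $\int_0^Tm:\tau[\kappa',g']\,dt$. Taking the supremum over $m$, we obtain (4.8) from Lemma 4.1(1), and (4.9) from Lemma 4.1(2) and (4.7). ∎

The next two lemmas are not needed in the critical case. Fix $\mu=1+k/2$.

**Lemma 4.3.** *If $T\le1$ and $|\kappa(t)|\le1/t$, then $\psi=\psi[\kappa,g]$ satisfies*
$$|\psi(t)|\{\rho\le h\}\le C(h/t)^\mu\|g\|\qquad(0<t\le T,\ h>0).$$

*Proof.* We may assume $g\ge0$. Put $N=2/t$, so that $|\kappa|\le N$ on $[t-N^{-2},t]$. Let $c=\mu/(16(1+k))<\frac1{16}$ and
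$$F(S,R)=S^{-\mu/2}e^{-cz},\qquad z=\rho^2/S .$$
Direct differentiation gives
$$(\mathcal G_\kappa-\partial_S)F=\frac FS\Big(16c^2|R|^2z-cz+\frac\mu2\rho+4c\rho\,(d+R\cdot\kappa R)\Big).$$
The bracket is at most $-c(1-16c)z+CN\sqrt{Sz}\le CN^2S$. Test (4.1) at time $t'$ with $F(h^2+t-t',\cdot)$, and apply Gronwall's inequality on $[t-N^{-2},t]$. This gives $\langle\psi(t),F(h^2,\cdot)\rangle\le CN^\mu\|g\|$. It remains to note that $F(h^2,\cdot)\ge e^{-c}h^{-\mu}$ on $\{\rho\le h\}$. ∎

**Lemma 4.4.** *Suppose that each of $\kappa_1,\kappa_2,\kappa_1',\kappa_2'$ satisfies $|\kappa(t)|\le1/t$ and $T+\|\kappa\|_{L^1_T}\le\lambda^3\le1$. Suppose that each of $g,g'$ satisfies $\|g\|\le M$ and $\langle|g|,\chi_\lambda\rangle\le e$. Put*
$$D=\|g-g'\|_*+\|\kappa_1-\kappa_1'\|_{L^1_T}+\|\kappa_2-\kappa_2'\|_{L^1_T}.$$
*Then, for $0<\vartheta<1$,*
$$\begin{aligned}&\|\tau[\kappa_1,g]-\tau[\kappa_2,g]-\tau[\kappa_1',g']+\tau[\kappa_2',g']\|_{L^1_T}\\&\qquad\le Ce\,\|\kappa_1-\kappa_2-\kappa_1'+\kappa_2'\|_{L^1_T}+C_Me^{1-\vartheta}D^{\vartheta/4}\int_0^Tt^{-\vartheta}|\kappa_1'-\kappa_2'|\,dt .\end{aligned}$$

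*Proof.* Let $\phi,\phi'$ solve (4.2) with $\varphi=0$, $f=f_m$, and drifts built from $\kappa_1,\kappa_1'$. Put $\psi=\psi[\kappa_2,g]$, $\psi'=\psi[\kappa_2',g']$ and
$$E(t)=\langle\psi,\nabla\phi\otimes R\rangle,\qquad E'(t)=\langle\psi',\nabla\phi'\otimes R\rangle .$$
By (4.10), the pairing of $m$ with the expression to be estimated equals
$$\int_0^T\big((\kappa_1-\kappa_2):E-(\kappa_1'-\kappa_2'):E'\big)dt+o(1).$$
Lemma 4.1(2) and (4.7) give $|E|+|E'|\le Ce$. It therefore suffices to prove that $|E-E'|\le C_MD^{1/4}/t$.

This is trivial if $D=0$ or $D>t^2$. Otherwise let $h=\sqrt D\le t$. The maximum principle and Lemma 4.1(1) give $|\phi-\phi'|\le CD$. Interpolating with Lemma 4.1(3), we get
$$|\nabla(\phi-\phi')(t)|\le C\sqrt{D/h}=CD^{1/4}\quad\text{on }\{\rho\ge h\}.$$
The function $(1-\zeta_0(\rho/h))\nabla\phi'\otimes R$ has Lipschitz norm at most $C/h$, and $\|\psi-\psi'\|_*\le C_MD$ by (4.6). Lemma 4.3 controls the part where $\rho\le2h$. Hence
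$$|E-E'|\le C_M\big(D^{1/4}+D/h+(h/t)^\mu\big)\le C_MD^{1/4}/t.\qquad∎$$

### 4.2. The Stokes operator along a flow

A family $(X_t)_{0\le t\le T}$ of measure-preserving maps with $X_0=\mathrm{Id}$ is *admissible* if
$$\operatorname{Lip}(X_t-\mathrm{Id})\le\tfrac12,\qquad|X_t-X_{t'}|\le|t-t'|^{1/2}.$$
For two such families put
$$A(X,X')=\sup_t\operatorname{Lip}(X_t-X'_t)+\sup_{t\ne t'}|t-t'|^{-1/2}\|(X-X')_t-(X-X')_{t'}\|_{L^\infty}.$$

If $X$ is the flow of a divergence-free field $u$, we always write
$$v=u\circ X,\qquad\kappa=\nabla u\circ X,$$
so that $\partial_tX=v$ and $\partial_t\nabla X=\kappa\nabla X$. The flow is admissible when $\|\kappa\|_{L^\infty(L^1_T)}+\|v\|_{L^\infty(L^2_T)}\le\frac13$. For two such flows, Gronwall's inequality gives
$$A(X,X')\le C\|\kappa-\kappa'\|_{L^\infty(L^1_T)}+C\|v-v'\|_{L^\infty(L^2_T)}.\tag{4.12}$$

Put $q_0=2$ and $q_1=1$. For $j=0,1$ define
$$\mathcal H^j_X\bar F(t,y)=\int_0^t\!\!\int\nabla^jK\big(t-t',X_t(y)-X_{t'}(y')\big)\big(\bar F(t',y')-\bar F(t',y)\big)\,dy'\,dt'.$$

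**Lemma 4.5.** *Let $0<\sigma<1$, $1\le p,r\le\infty$, and let $X,X'$ be admissible. With $C$ independent of $T$, the following hold.*

1. *$[\mathcal H^j_X\bar F]_{q_j}\le C[\bar F]_1$ and $\|\mathcal H^j_X\bar F\|_{L^p(L^{q_j}_T)}\le CT^{\sigma/2}[\bar F]_1$. These bounds persist if $t-t'$ is restricted to an interval $I$, and then $T^{\sigma/2}$ may be replaced by $(\sup I)^{\sigma/2}$.*
2. *The same bounds hold for $\mathcal H^j_X-\mathcal H^j_{X'}$, with the extra factor $A(X,X')$.*
3. *Let $\bar F=F\circ X\in L^\infty(L^1_T)$ with $[\bar F]_1<\infty$, and let $w(t)=\int_0^tK(t-t')*F(t')dt'$. Then $\nabla^jw\circ X=\mathcal H^j_X\bar F$, and*
$$\big\|\big(2^{\ell(\sigma-1)}\sup_t\|\Delta_\ell w(t)\|_{L^p}\big)\big\|_{\ell^r}\le C[\bar F]_1 .$$

*Proof.* Let $\Lambda=|y-y'|+\sqrt{t-t'}$. Admissibility gives $|X_t(y)-X_{t'}(y')|+\sqrt{t-t'}\simeq\Lambda$, and the same holds for convex combinations of $X$ and $X'$. So the kernel $H$ of $\mathcal H^j_X$ satisfies
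$$|H|\le C\Lambda^{-d-1-j},\qquad|\nabla_yH|\le C\Lambda^{-d-2-j},\qquad\int H\,dy'=0.\tag{4.13}$$
The last identity holds because $X_{t'}$ preserves measure. By the mean value theorem, the kernel in (2) satisfies (4.13) with the factor $A(X,X')$. Restricting $t-t'$ does not affect (4.13), and we use no other property of $H$.

Let $\omega(z)=\|\delta_z\bar F\|_{L^p(L^1_T)}$. We have
$$\|(|z|+\sqrt t)^{-d-1-j}\|_{L^{q_j}_T}\le C|z|^{-d}\min(1,\sqrt T/|z|).$$
Young's inequality in time and Minkowski's inequality give
$$\|\mathcal H^j_X\bar F\|_{L^p(L^{q_j}_T)}\le C\int\omega(z)\min(1,\sqrt T/|z|)\frac{dz}{|z|^d}\le CT^{\sigma/2}[\bar F]_1 .$$

Fix $h$ and the two times, and let $\Omega=\{y':\Lambda\ge4|h|\}$. Displaying only the dependence on $y$ in $H$, the difference of the inner integrals at $y+h$ and at $y$ is
$$\begin{aligned}&\int_{\Omega^c}H(y+h)\big(\bar F(y')-\bar F(y+h)\big)dy'-\int_{\Omega^c}H(y)\big(\bar F(y')-\bar F(y)\big)dy'\\&\quad+\int_\Omega\big(H(y+h)-H(y)\big)\big(\bar F(y')-\bar F(y)\big)dy'-\delta_h\bar F(y)\int_\Omega H(y+h)\,dy' .\end{aligned}$$
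The last integral is $O(|h|^{-1-j})$, and it vanishes when $t-t'\ge16|h|^2$. This bound has $L^{q_j}$ norm $O(1)$ in $t-t'$. Estimating the other terms as above, we get
$$\|\delta_h\mathcal H^j_X\bar F\|_{L^p(L^{q_j}_T)}\le C\omega(h)+C\int_{|z|\le5|h|}\frac{\omega(z)}{|z|^d}dz+C|h|\int\frac{\omega(z)\,dz}{(|z|+|h|)^{d+1}}.$$
Since $0<\sigma<1$, Schur's test on $L^r(dh/|h|^d)$ completes the proof of (1) and (2).

The identity in (3) is a change of variables when the integration is restricted to $t-t'\ge\varepsilon$. By (1) we may let $\varepsilon\to0$. The same change of variables and (3.1) give
$$\|\Delta_\ell w(t)\|_{L^p}\le C\int(2^{-\ell}+|z|)^{-d-1}\omega(z)\,dz,\tag{4.14}$$
and Schur's test applies again. ∎

**Lemma 4.6.** *Let $p\ge2$, $0<\sigma<1$, $u_L=e^{\nu t\Delta}u_0$, and let $X$ be admissible. For $T\le1$,*
$$\|\nabla^ju_L\circ X\|_{B^\sigma_{p,r}(L^{q_j}_T)}\le Ca(T),\qquad a(T):=\big\|\big(2^{\ell(\sigma-1)}\min(1,2^\ell\sqrt T)\|\Delta_\ell u_0\|_{L^p}\big)\big\|_{\ell^r}.$$
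*For every $T$, $[\nabla^ju_L\circ X]_{q_j}\le C\|u_0\|_{\dot B^{\sigma-1}_{p,r}}$.*

*Proof.* The heat estimate on dyadic blocks [1, Lemma 2.4] gives
$$\|\nabla^j\Delta_\ell u_L\|_{L^{q_j}(0,T;L^p)}\le C2^{-\ell}\min(1,2^\ell\sqrt T)\|\Delta_\ell u_0\|_{L^p}.$$
Composing with $X$ and applying $\delta_h$ adds a factor $C\min(1,2^\ell|h|)$. Since $p\ge q_j$, Minkowski's inequality lets us exchange the two norms. We sum over $\ell$ by Schur's test. The homogeneous case is the same. ∎

We also record that, for $0<\alpha<1$, $m\ge0$ and $t\le1$,
$$\|\nabla^mu_L(t)\|_{L^\infty}\le Ct^{(\alpha-1-m)/2}\|u_0\|_{B^{\alpha-1}_{\infty,\infty}}.\tag{4.15}$$

## 5. Local well-posedness

We prove Theorems 2.1 and 2.3 together. In the *subcritical case* put $\sigma=s+1$ and $\alpha=\sigma-\frac dp\in(0,1)$. In the *critical case* put $\sigma=\frac dp$ and $r=1$. In both cases $u_0\in B^{-1}_{\infty,1}$, so $u_L\in L^2(0,1;L^\infty)$ and $\nabla u_L\in L^1(0,1;L^\infty)$.

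### 5.1. Approximate solutions

For $\varepsilon>0$ we solve
$$u(t)=u_L(t)+\int_0^{(t-\varepsilon)_+}K(t-t')*F(t')\,dt',\qquad F\circ X=\bar F:=\bar\tau-v\otimes v.\tag{5.1}$$
Here $X$ is the flow of $u$, $\bar\psi(\cdot,y)=\psi[\kappa(\cdot,y),\psi_0(y)]$, and $\bar\tau$ is the stress of $\bar\psi$.

These equations determine the solution successively on intervals of length $\varepsilon$. At each step $\bar F\in L^\infty(L^1_t)$ by Proposition 4.2. By (3.1), $u-u_L$ is then divergence free and bounded together with all its $x$-derivatives. In particular
$$\Gamma(t)=t+\|\kappa\|_{L^\infty(L^1_t)}+\|v\|_{L^\infty(L^2_t)}$$
is continuous in $t$. While $\Gamma\le\frac13$, the flow is admissible and
$$\nabla^ju\circ X=\nabla^ju_L\circ X+\mathcal H^j_X\bar F,\qquad j=0,1,\tag{5.2}$$
with the integral restricted to $t-t'\ge\varepsilon$.

### 5.2. Uniform bounds

Let $\varpi(\lambda)=\sup_y\langle|\psi_0(y)|,\chi_\lambda\rangle$. In the subcritical case $\varpi(\lambda)\le M\lambda^\beta$. In the critical case $\psi_0$ has precompact range in $L^1(B)$, by Lemma 3.1. So $\varpi(\lambda)\to0$ as $\lambda\to0$ in both cases.

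Let $N(t)=[\kappa]_1+[v]_2$ and $\Phi(t)=[\bar F]_1$, with the norms taken on $(0,t)$. Put
$$\Psi(t)=\Big\||h|^{-\sigma}\big\|\tau[\kappa(\cdot,y),\delta_h\psi_0(y)]\big\|_{L^p_y(L^1_t)}\Big\|_{L^r(dh/|h|^d)} .$$
By (4.8), $\Psi\le C[\psi_0]_{\sigma,p,r;\mathcal M_*}$. Suppose that $\Gamma(t)\le\lambda_0^3\le\frac13$. Lemmas 4.5 and 4.6, together with (4.9), give
$$N(t)\le Ca(t)+C\Phi((t-\varepsilon)_+),\qquad\Phi(t)\le C\big(\varpi(\lambda_0)+\lambda_0^3\big)N(t)+\Psi(t),$$
with $C$ independent of the data. By induction on the steps, $N$ and $\Phi$ are finite. For $\lambda_0$ small we conclude that
$$N(t)+\Phi(t)\le C\big(a(t)+\Psi(t)\big).\tag{5.3}$$

*Subcritical case.* Here $N+\Phi\le CM$. By Lemma 3.1(2), Lemma 4.5(1) with indices $(\alpha,\infty,\infty)$, and (4.15),
$$\Gamma(t)\le t+CMt^{\alpha/2}.$$

*Critical case.* Write $\tau[\kappa,\cdot]=\tau[0,\cdot]+(\tau[\kappa,\cdot]-\tau[0,\cdot])$. Then (4.8) and (4.9) give
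$$\Psi(t)\le Ct^{1/3}[\psi_0]_{\sigma,p,1;L^1(B)}+C\varpi_1(\lambda_0)\Gamma(t),$$
$$\varpi_1(\lambda):=\int\big\|\langle|\delta_h\psi_0|,\chi_\lambda\rangle\big\|_{L^p}\frac{dh}{|h|^{d+\sigma}} .$$
By dominated convergence, $\varpi_1(\lambda)\to0$ as $\lambda\to0$. Lemma 3.1(3) gives $\Gamma\le t+CN$. After decreasing $\lambda_0$, (5.3) yields
$$\Gamma(t)\le2t+Ca(t)+Ct^{1/3}[\psi_0]_{\sigma,p,1;L^1(B)}.$$
The right side tends to zero with $t$, because $r=1$.

In both cases, the continuity of $\Gamma$ provides $T>0$, independent of $\varepsilon$, such that $\Gamma(T)\le\lambda_0^3$ and
$$\|\kappa\|_{B^\sigma_{p,r}(L^1_T)}+\|v\|_{B^\sigma_{p,r}(L^2_T)}+[\bar F]_1\le C.\tag{5.4}$$
Here and in the rest of this section, $C$ may depend on the data. In the subcritical case it does so only through $M$ and $\beta$.

*Pointwise bounds in the subcritical case.* Decrease $T$ so that $\Gamma(t)\le t^{3\alpha/7}$ on $[0,T]$, and set $2\gamma=\frac{\alpha\beta}7(1-\frac1\mu)$. We claim that, for $T$ small,
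$$\|u(t)\|_{L^\infty}\le t^{\gamma-1/2},\qquad\|\nabla u(t)\|_{L^\infty}\le1/t\qquad(0<t\le T).\tag{5.5}$$
For $t\le\varepsilon$ this follows from (4.15). Assume that it holds up to a time $t_*$, and let $t\le t_*$.

Put $\lambda=t^{\alpha/7}$ and $m(h)=|\bar\psi(t,y)|\{\rho\le h\}$. Lemma 4.3 gives $m(h)\le C(h/t)^\mu$, and (4.7) gives $m(h)\le C\lambda^\beta$ for $h\le\lambda$. Hence
$$\langle|\bar\psi|,\rho^{-1}\rangle=m(1)+\int_0^1\frac{m(h)}{h^2}dh\le\frac C\lambda+\frac Ct\lambda^{\beta(1-1/\mu)}\le Ct^{2\gamma-1}.\tag{5.6}$$
By (4.6), (5.4) and Lemma 3.1(2), $\|\bar\psi(t,y)-\bar\psi(t,y')\|_*\le C|y-y'|^\alpha$. Cutting the stress integral at $\rho\sim h$, we get for $0<h\le1$
$$|\bar\tau(t,y)-\bar\tau(t,y')|\le Ch^{-2}|y-y'|^\alpha+Ct^{-\mu}h^{\mu-1}.$$
The choice $h=|y-y'|^{\alpha/(\mu+1)}$ shows that $\bar\tau(t)$ is Hölder continuous, with exponent $\alpha\frac{\mu-1}{\mu+1}$ and norm at most $Ct^{-\mu}$.

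Interpolate this bound with (5.6), and use (5.5) for $u\otimes u$. For a small $\theta>0$, depending only on $\alpha,\beta,k$, we obtain
$$\|F(t)\|_{L^\infty}\le Ct^{2\gamma-1},\qquad\|F(t)\|_{C^{2\theta}}\le Ct^{\gamma-1}.$$
Now (5.1), (3.2) and (4.15) give, for $t\le\min(T,t_*+\varepsilon)$,
$$\|u(t)\|_{L^\infty}\le Ct^{2\gamma-1/2},\qquad\|\nabla u(t)\|_{C^\theta}\le Ct^{\gamma-1},\tag{5.7}$$
with $C$ independent of $\varepsilon$ and $t_*$. If $CT^\gamma\le1$, this extends (5.5) by one step. Thus (5.5)–(5.7) hold on $(0,T]$.

### 5.3. Convergence

We restore the superscript $\varepsilon$. Fix $\varepsilon'>0$. For $\varepsilon<\varepsilon'$ split $u^\varepsilon-u_L=w_1^\varepsilon+w_2^\varepsilon$ according to whether $t-t'<\varepsilon'$ or $t-t'\ge\varepsilon'$ in (5.1). By Lemma 4.5(1) and (5.4),
$$\|\nabla^jw_1^\varepsilon\circ X^\varepsilon\|_{L^p(L^{q_j}_T)}\le C(\varepsilon')^{\sigma/2}.$$
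The function $w_2^\varepsilon$ is bounded with all its $x$-derivatives, uniformly in $\varepsilon$. Moreover
$$\partial_tw_2^\varepsilon=\nu\Delta w_2^\varepsilon+K(\varepsilon')*F^\varepsilon(t-\varepsilon')1_{t>\varepsilon'}.$$
So $w_2^\varepsilon$ and $\nabla w_2^\varepsilon$ are bounded in $L^\infty\cap W^{1,1}_{\rm loc}([0,T]\times\mathbb R^d)$.

Since $\varepsilon'$ is arbitrary, along a subsequence $u^\varepsilon\to u$ in $L^2_{\rm loc}$ and $\nabla u^\varepsilon\to\nabla u$ in $L^1_{\rm loc}$. By the Arzelà–Ascoli theorem, $X^\varepsilon$ converges locally uniformly to an admissible $X$.

All these maps preserve measure. Approximating $u$ and $\nabla u$ by continuous functions, we deduce that $v^\varepsilon\to u\circ X$ in $L^2_{\rm loc}$ and $\kappa^\varepsilon\to\nabla u\circ X$ in $L^1_{\rm loc}$. In particular $X$ is a flow of $u$. Along a further subsequence, the convergence holds in $L^2_T$ and $L^1_T$ respectively for almost every $y$.

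Define $\bar\psi=\psi[\kappa,\psi_0]$ and $\psi(t,X_t(y))=\bar\psi(t,y)$. By (4.8) and (4.9), $\bar F^\varepsilon\to\bar F$ in $L^1_{\rm loc}$, with a uniform bound in $L^\infty(L^1_T)$. In view of (3.1), we can pass from (5.1) to (1.3). Testing (4.1) with $\phi(t,X_t(y),R)$ and integrating in $y$ gives (1.4).

The bound (5.4) passes to the limit by Fatou's lemma. In the subcritical case so do (5.5)–(5.7), and the solution is regular.

### 5.4. Regularity

Put $w=u-u_L$. Lemma 4.5(3) bounds the sequence $\big(2^{\ell(\sigma-1)}\sup_t\|\Delta_\ell w(t)\|_{L^p}\big)$ in $\ell^r$.

Each block $\Delta_\ell w$ is continuous in time with values in $L^p$. Indeed, $w(t)-e^{\nu(t-t')\Delta}w(t')$ is the Duhamel integral of $F1_{(t',t)}$. Its blocks tend to zero as $t-t'\to0$, by (4.14) and dominated convergence if $p<\infty$, and by $\|F(t)\|_{L^\infty}\le Ct^{2\gamma-1}$ if $p=\infty$. This proves the assertions on $u$.

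The assertions on $\psi$ follow from (4.6), (5.4), (5.6) and Lemma 3.1. Theorem 2.3 and the existence part of Theorem 2.1 are proved.

### 5.5. Uniqueness

Let $(u,\psi)$ be any regular solution. Its flow is $C^1$ in $y$. After mollification, we may use in (1.4) the test functions $\phi_1(t)\phi_2(X_t^{-1}(x))\varphi(R)$. It follows that $\psi\circ X$ satisfies (4.1) for almost every $y$, up to a null set of times. By Proposition 4.2 it equals $\psi[\kappa,\psi_0]$.

**Proposition 5.1.** *Let $(u_i,\psi_i)$, $i=1,2$, be solutions for which the quantity (1.5) is at most $M$. Assume that their data satisfy (2.2) with $p=r=\infty$ and $s=\alpha-1$. Put*
$$\mathcal D=\|u_{01}-u_{02}\|_{B^{\alpha-1}_{\infty,\infty}}+\sup_x\|\psi_{01}(x)-\psi_{02}(x)\|_*^{1/8}.$$
*There are $T_0>0$ and $C$, depending on $M,\alpha,\beta,\gamma,\theta$, such that for $t\le\min(T,T_0)$*
$$\|\kappa_1-\kappa_2\|_{L^\infty(L^1_t)}+\|v_1-v_2\|_{L^\infty(L^2_t)}+\sup_y\|\bar\psi_1(t,y)-\bar\psi_2(t,y)\|_*\le C\mathcal D.$$

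*Proof.* We may assume that $\theta\le\gamma\le\alpha/2$ and $T_0\le T$. For $T_0$ small both flows are admissible, $|\kappa_i|\le1/t$, and
$$\|\kappa_i\|_{C^\theta(L^1_t)}\le Ct^\gamma,\qquad\|v_i\|_{C^\theta(L^2_t)}\le Ct^{\gamma/2}.$$
On $(0,t)$ we apply Section 4.1 with $\lambda=Ct^{\gamma/3}$ and $e=Ct^{\gamma\beta/3}$. By (4.8) and (4.9),
$$\|\delta_h\bar\tau_i\|_{L^\infty(L^1_t)}\le C\min(t^{\gamma/3},|h|^\theta).\tag{5.8}$$

Set $\vartheta=\gamma\beta/8$ and $\sigma=\theta\vartheta/4$, and use the seminorms with indices $(\sigma,\infty,\infty)$. Define
$$\mathcal E(t)=\|\kappa_1-\kappa_2\|_{C^\sigma(L^1_t)}+\|v_1-v_2\|_{C^\sigma(L^2_t)},\qquad\bar{\mathcal E}=\sup_{t\le T_0}t^{-\gamma/4}\mathcal E(t)<\infty .$$
Both solutions satisfy (5.2) without truncation. We subtract the two identities and estimate the resulting terms in $C^\sigma(L^{q_j}_t)$.

*The free terms.* We have $|X_1-X_2|\le\sqrt t\,\mathcal E(t)$ and $|\nabla X_1-\nabla X_2|\le C\mathcal E(t)$. By (4.15) and interpolation between $L^\infty$ and $W^{1,\infty}$, their difference at time $t$ has $C^\sigma$ norm at most $Ct^{(\alpha-\sigma-1-j)/2}(\mathcal E(t)+\mathcal D)$. So they contribute at most $Ct^{\gamma/4}(\mathcal E(t)+\mathcal D)$.

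*The term $(\mathcal H^j_{X_1}-\mathcal H^j_{X_2})\bar F_2$.* Since $\sigma\le\theta/8$, (5.8) gives $[\bar F_2]_1\le Ct^{\gamma/4}$. By Lemma 4.5(2) and (4.12), this term contributes at most $Ct^{\gamma/4}\mathcal E(t)$.

*The term $\mathcal H^j_{X_1}(\bar F_1-\bar F_2)$.* By Lemma 4.5(1) it suffices to bound $[\bar F_1-\bar F_2]_1$. The quadratic part is at most $Ct^{\gamma/2}\mathcal E(t)$. For the stress, write
$$\bar\tau_1-\bar\tau_2=\tau[\kappa_1,\psi_{01}-\psi_{02}]+\big(\tau[\kappa_1,\psi_{02}]-\tau[\kappa_2,\psi_{02}]\big).$$
By (4.8) and (4.9), the increments of the first part in $y$ are at most $C\min(t^{\gamma/3},\mathcal D^8,|h|^\theta)$. So its seminorm is at most $Ct^{\gamma/4}\mathcal D$.

To the second part apply Lemma 4.4 at the points $y+h$ and $y$, where $D\le C|h|^\theta$. Its seminorm is at most
$$Ce\,\mathcal E(t)+Ce^{1-\vartheta}\sup_y\int_0^t(t')^{-\vartheta}|\kappa_1-\kappa_2|\,dt'\le Ce\,\mathcal E(t)+Ce^{1-\vartheta}t^{\gamma/4-\vartheta}\bar{\mathcal E}.$$
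The last step is a dyadic decomposition of $(0,t)$, using $\vartheta<\gamma/4$.

Since $(1-\vartheta)\gamma\beta/3>\vartheta$, these bounds add up to $\bar{\mathcal E}\le C\mathcal D+CT_0^c\,\bar{\mathcal E}$ for some $c>0$. Take $T_0$ small, and use (4.6) for $\bar\psi_1-\bar\psi_2$. ∎

Two regular solutions with the same data therefore agree for a short time. Suppose that they agree up to a time $t_0>0$. Then $u(t_0)$ is bounded. By (4.6), applied on finitely many subintervals, $\psi(t_0)$ is Hölder continuous with values in $\mathcal M_*$. By Lemma 4.3 on a short interval ending at $t_0$, $\langle|\psi(t_0)|,\rho^{-1}\rangle$ is bounded. So Proposition 5.1 applies again at $t_0$, and the solutions agree on $[0,T]$. This completes the proof of Theorem 2.1.

## 6. Global existence for small data

On long intervals the Lipschitz constant of the stress is no longer small, so we extract its linear part. In this section constants are independent of $T$, and $\hat G$ denotes the Laplace transform.

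**Lemma 6.1.** *There is $G\in L^1(0,\infty)$, with $\operatorname{Re}\hat G(z)\ge0$ for $\operatorname{Re}z\ge0$, such that the time convolution $\mathcal A\kappa=G*(\kappa+\kappa^T)$ has the following property. Let $\kappa,\kappa'$ be trace free with $L^1_T$ norms at most $\delta\le\frac12$. Let $g,g'$ be probability measures with $\|g'-\psi_\infty\|_*\le\delta$. Then (4.6) holds, and*
$$\|\tau[\kappa,g]-\tau[\kappa',g']-\mathcal A(\kappa-\kappa')\|_{L^1_T}\le C\|g-g'\|_*+C\delta^{1/4}\|\kappa-\kappa'\|_{L^1_T}.\tag{6.1}$$

*Proof. Uniform gradient bound.* If $f=0$, (4.5) gives $\mathcal P|w|^2\le2(|\kappa^\eta|-k)|w|^2$, so $\|\nabla\phi\|_{L^\infty}$ decays exponentially backward in time. Decompose $f_m$ by a partition of unity into pieces supported in time intervals of length $\frac12$. Apply Lemma 4.1 to each piece on its interval, and the decay at earlier times. Summing gives $|\nabla\phi|\le C$ for every $T$. Hence (4.10), (4.6) and Lemma 4.1(3) remain valid.

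*The linear part.* Let $\mathcal N\ge0$ be the self-adjoint operator in $L^2(\psi_\infty dR)$ given by the form $\int|\nabla\zeta|^2\psi_\infty dR$ on $V$. For a matrix $S$ put $l_S(\zeta)=\int\zeta\,S:(R\otimes\nabla\mathcal U)\,\psi_\infty dR$. Then $l_S\in V'$ by (3.3). If $S$ is trace free, then $l_S(\zeta)=\int SR\cdot\nabla\zeta\,\psi_\infty dR$.

The bilinear form $l_{S'}(e^{-t\mathcal N}l_S)$ is invariant under $O(d)$ and depends only on the symmetric parts of $S,S'$. For trace-free $S$ it therefore equals $G(t)(S+S^T):S'$ for a scalar $G(t)$. By the spectral theorem, $G$ is locally integrable and is the Laplace transform of a positive measure on $[0,\infty)$.

For bounded trace-free $\kappa$, the function $\psi_\infty\int_0^te^{-(t-t')\mathcal N}l_{\kappa(t')}dt'$ has stress $\mathcal A\kappa$. It satisfies (4.1) with data $(0,0)$ and the extra source $\langle\psi_\infty,\kappa R\cdot\nabla\varphi\rangle$. Let $\phi^0$ solve (4.2) with $\kappa=0$, $\varphi=0$ and $f=f_m$. As in (4.10),
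$$\int_0^Tm:\mathcal A\kappa\,dt=\int_0^T\kappa:E_0\,dt+o(1),\qquad E_0=\langle\psi_\infty,\nabla\phi^0\otimes R\rangle .$$
Thus $\mathcal A$ is bounded on $L^1_T$ uniformly in $T$. Since $G\ge0$, it follows that $G\in L^1(0,\infty)$. The spectral representation gives $\operatorname{Re}\hat G\ge0$.

*The remainder.* Let $\phi$ solve (4.2) with the drift built from $\kappa$, $\varphi=0$ and $f=f_m$. Put $\psi'=\psi[\kappa',g']$ and $E=\langle\psi',\nabla\phi\otimes R\rangle$. Since $g-g'$ has mass zero, $|\langle g-g',\phi(0)\rangle|\le C\|g-g'\|_*$. By (4.10), it remains to show that $|E-E_0|\le C\delta^{1/4}$.

The function $\phi_1=\phi-\phi^0$ satisfies $\mathcal P\phi_1=\kappa^\eta R\cdot\nabla\phi^0$, so $|\phi_1|\le C\delta$. Put $W=\nabla\phi_1$. Since $|W|\le C$ and $|\nabla^2\phi^0|\le C/\rho$, differentiation gives $W\cdot\mathcal PW\le C|\kappa^\eta|/\rho$. Hence
$$\mathcal P(\rho^2|W|^2)\le C|\kappa^\eta|+C|W|^2,\qquad\mathcal P(\phi_1^2)\le C|\kappa^\eta|-2|W|^2 .$$
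The maximum principle for $\rho^2|W|^2+C\phi_1^2$ yields $\rho|W|\le C\sqrt\delta$.

Also $\|\psi'-\psi_\infty\|_*\le C\delta$ by (4.6), and so $\psi'\{\rho\le2h\}\le C(h+\delta/h)$. Cutting at $\rho\sim h$ as in Lemma 4.4, we get $|E-E_0|\le C(h+\sqrt\delta/h)$. Take $h=\delta^{1/4}$. ∎

**Lemma 6.2.** *Let $0<\sigma<1$ and $p<\infty$. Every matrix field $\kappa\in B^\sigma_{p,r}(L^1_T)$ satisfies*
$$[\kappa]_1\le C[\kappa-\mathcal H^1_{\rm Id}\mathcal A\kappa]_1 .$$

*Proof.* Let $\mathcal W$ be the convolution algebra $L^1(0,\infty)$ with a unit adjoined. For $\lambda>0$ put $e_\lambda(t)=\lambda e^{-\nu\lambda t}$. The symbol in $y$ of $I-\mathcal H^1_{\rm Id}\mathcal A$ is $I+(G*e_{|\xi|^2})\Pi(\xi)$, where
$$\Pi(\xi)\kappa=\big((I-n\otimes n)(\kappa+\kappa^T)n\big)\otimes n,\qquad n=\xi/|\xi| .$$
Since $\Pi^2=\Pi$, its inverse is $I-\Pi+(1+G*e_{|\xi|^2})^{-1}\Pi$, provided that the inverse in $\mathcal W$ exists.

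The Paley–Wiener theorem [8, Chapter 2] states that, for $f\in L^1(0,\infty)$, $1+f$ is invertible in $\mathcal W$ if $1+\hat f$ has no zero in $\operatorname{Re}z\ge0$. This applies to $f=G*e_\lambda$, because $\operatorname{Re}(z+\nu\lambda+\lambda\hat G(z))>0$. The inverses depend continuously on $\lambda$, and they are bounded at both ends:

- As $\lambda\to\infty$, $G*e_\lambda\to G/\nu$ in $L^1$, and $1+G/\nu$ is invertible.
- As $\lambda\to0$, $G*e_\lambda-\hat G(0)e_\lambda\to0$ in $L^1$. The inverse of $1+\hat G(0)e_\lambda$ is $1-\hat G(0)\lambda e^{-(\nu+\hat G(0))\lambda t}$, which has norm at most $2$.

All the functions $(\lambda\partial_\lambda)^me_\lambda$ are bounded in $L^1$. So the $\xi$-derivatives of order $m$ of the inverse symbol have $\mathcal W$-norm $O(|\xi|^{-m})$. Its dyadic pieces therefore have kernels bounded in $L^1(\mathbb R^d;\mathcal W)$. Young's inequality and Lemma 3.1(1) finish the proof. ∎

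**Proof of Theorem 2.4.** Consider a regular solution on $[0,T]$ obtained by finitely many applications of Theorem 2.1. By (5.4) and Lemma 3.1(4), $\kappa\in B^{s+1}_{p,r}(L^1_T)$ and $v\in B^{s+1}_{p,r}(L^2_T)$. Put
$$\Gamma_0(t)=\|\kappa\|_{L^\infty(L^1_t)}+\|v\|_{L^\infty(L^2_t)}.$$
Suppose that $\Gamma_0(t)\le\delta$, where $\delta$ is a small constant and $\epsilon_0\ll\delta$.

We estimate on $(0,t)$, using either of the triples $(\frac dp,p,1)$ and $(s+1,p,r)$. For both, the corresponding norms $\|u_0\|_{\dot B^{\sigma-1}_{p,r}}$ and $[\psi_0]_{\sigma,p,r;\mathcal M_*}$ are at most $C\epsilon_0$. Write $\bar F=\mathcal A\kappa+\mathcal R$. By (6.1),
$$[\mathcal R]_1\le C\epsilon_0+C\delta^{1/4}([\kappa]_1+[v]_2).$$
The identity (5.2), without truncation, gives
$$\kappa-\mathcal H^1_{\rm Id}\mathcal A\kappa=\nabla u_L\circ X+(\mathcal H^1_X-\mathcal H^1_{\rm Id})\mathcal A\kappa+\mathcal H^1_X\mathcal R .$$
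By Lemmas 6.2, 4.5 and 4.6, and by (4.12),
$$[\kappa]_1\le C\epsilon_0+C\delta[\kappa]_1+C[\mathcal R]_1,\qquad[v]_2\le C\epsilon_0+C[\kappa]_1+C[\mathcal R]_1 .$$
For $\delta$ small this yields
$$[\kappa]_1+[v]_2+[\bar F]_1\le C\epsilon_0 .$$
With the first triple, Lemma 3.1(3) gives $\Gamma_0(t)\le C\epsilon_0<\delta$. By continuity the estimate holds up to time $T$. With the second triple, Lemma 4.5(3) and Lemma 6.1 give (2.4) on $[0,T]$.

It remains to show that Theorem 2.1 can be restarted with a fixed time step. Consider the midpoint $t_1$ of one of the local existence intervals, of length $T'$. Put $m(h)=\psi(t_1,x)\{\rho\le h\}$. By (5.5), Lemma 4.3 and (2.4),
$$m(h)\le Ch/T',\qquad m(h)\le C(h+\epsilon_0/h).$$
For $h\ge\sqrt{\epsilon_0}$, the second bound gives $m(h)\le Ch$. For $h\le\sqrt{\epsilon_0}$, monotonicity gives $m(h)\le C\sqrt{\epsilon_0}$, and hence $m(h)\le C(h/T')^{1/2}\epsilon_0^{1/4}$. So if $\epsilon_0\le(T')^2$, then $m(h)\le Ch^{1/2}$ for $0<h\le1$.

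Therefore $(u(t_1),\psi(t_1))$ satisfies (2.2) with $\beta=\frac14$ and a constant $M_1$ that is independent of the data and of $T'$. Let $T_0$ and $T_1$ be the existence times given by Theorem 2.1 for $(M,\beta)$ and $(M_1,\frac14)$. Choose $c_0\le\min(T_0,T_1)^2$. We may then restart at the times $T_0/2+nT_1/2$, $n\ge0$. By uniqueness the local solutions agree where they overlap. They define a global regular solution, which satisfies (2.4). ∎

## References

[1] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[2] R. B. Bird, C. F. Curtiss, R. C. Armstrong, O. Hassager, *Dynamics of Polymeric Liquids*, Vol. 2, Wiley, 1987.

[3] J. Bourgain, N. Pavlović, Ill-posedness of the Navier–Stokes equations in a critical space in 3D, *J. Funct. Anal.* 255 (2008), 2233–2247.

[4] A. V. Busuioc, I. S. Ciuperca, D. Iftimie, L. I. Palade, The FENE dumbbell polymer model: existence and uniqueness of solutions for the momentum balance equation, arXiv:1104.1193.

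[5] J.-Y. Chemin, N. Masmoudi, About lifespan of regular solutions of equations related to viscoelastic fluids, *SIAM J. Math. Anal.* 33 (2001), 84–112.

[6] P. Constantin, Lagrangian–Eulerian methods for uniqueness in hydrodynamic systems, arXiv:1408.0020.

[7] P. Constantin, J. La, Note on Lagrangian–Eulerian methods for uniqueness in hydrodynamic systems, arXiv:1812.00039.

[8] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[9] B. Jourdain, T. Lelièvre, C. Le Bris, Existence of solution for a micro-macro model of polymeric fluid: the FENE model, *J. Funct. Anal.* 209 (2004), 162–193.

[10] O. Kreml, M. Pokorný, On the local strong solutions for the FENE dumbbell model, *Discrete Contin. Dyn. Syst. Ser. S* 3 (2010), 311–324.

[11] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.

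[12] P. G. Lemarié, Continuité sur les espaces de Besov des opérateurs définis par des intégrales singulières, *Ann. Inst. Fourier* 35 (1985), 175–187.

[13] P. G. Lemarié-Rieusset, *Recent Developments in the Navier–Stokes Problem*, Chapman & Hall/CRC, 2002.

[14] W. Luo, Z. Yin, Well-posedness for the FENE dumbbell model of polymetric flows in Besov spaces, arXiv:1406.3691.

[15] Z. Luo, W. Luo, Z. Yin, Vanishing viscosity limit to the FENE dumbbell model of polymeric flows, arXiv:2010.15409.

[16] N. Masmoudi, Well-posedness for the FENE dumbbell model of polymeric flows, *Comm. Pure Appl. Math.* 61 (2008), 1685–1714.

[17] N. Masmoudi, Global existence of weak solutions to the FENE dumbbell model of polymeric flows, *Invent. Math.* 191 (2013), 427–500.

[18] M. Renardy, An existence theorem for model equations resulting from kinetic theories of polymer solutions, *SIAM J. Math. Anal.* 22 (1991), 313–327.

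[19] H. Zhang, P. Zhang, Local existence for the FENE-dumbbell model of polymeric fluids, *Arch. Ration. Mech. Anal.* 181 (2006), 373–400.
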